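# Non-uniqueness of entropy solutions for the hyperbolic Keller–Segel and signed vortex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame and Dalibard constructed global entropy solutions of the hyperbolic Keller–Segel system and left uniqueness open. We show that uniqueness fails in every dimension $d\ge2$, in every smooth bounded domain and on the torus. A stationary entropy solution $1_E$ can start to move at any time, and for $d\ge3$ the set $E$ has finite perimeter. No selection of entropy solutions depends continuously on the data in $L^1$. We also prove non-uniqueness for both boundary value problems studied by Chemetov, including the Chapman–Rubinstein–Schatzman model for signed vortices.

## 1. Introduction

For $d\ge 2$ we consider
$$\partial_tu+\operatorname{div}(g(u)v)=0,\qquad v=\sigma\nabla h,\qquad -\Delta h+h=u\quad\text{in }\Omega \tag{1.1}$$
in three settings.

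* **(KS)** $g(u)=u(1-u)$, $\sigma=1$, $0\le u\le1$. Here $\Omega$ is a flat torus, or a smooth bounded domain with $\partial_{\mathbf n}h=0$. This is the model of [17].
* **(KS′)** The same $g$ and range, with $\sigma=-1$, $h=a$ on $\partial\Omega$, and inflow datum $b$ for $u$.
* **(CRS)** $g(u)=-|u|$, $\sigma=1$, with $h=a$ on $\partial\Omega$ and inflow datum $b$. This is the vortex equation $\partial_tu=\operatorname{div}(|u|\nabla h)$ of [4].

The last two are the problems of Chemetov [5].

Let $Q(\xi,\kappa)=\operatorname{sgn}(\xi-\kappa)(g(\xi)-g(\kappa))$. A bounded function $u$ is an *entropy solution* with datum $u_0$ if
$$\iint |u-\kappa|\partial_t\varphi+Q(u,\kappa)\,v\cdot\nabla\varphi-\operatorname{sgn}(u-\kappa)g(\kappa)(\operatorname{div}v)\varphi+\int|u_0-\kappa|\varphi(0)\ge0 \tag{1.2}$$
for all $\kappa\in\mathbb R$ and $0\le\varphi\in C_c^1([0,T)\times\Omega)$. In (KS′) and (CRS) we also require
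$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon\!\int_0^T\!\!\int_{\partial\Omega}|u(t,x-s\mathbf n)-b(x)|\,dx\,dt\,ds=0 .\tag{1.3}$$
A cutoff argument shows that (1.2)–(1.3) imply the boundary entropy inequality of [5, Definition 1]. Our counterexamples therefore do not rely on a weak interpretation of the boundary condition.

### Known results

Dolak and Schmeiser [10] treated (KS) in one dimension, where BV bounds are available. Local smooth solutions were constructed in [3]. Perthame and Dalibard [17] proved global existence in all dimensions. They wrote that "contraction principle or uniqueness are not known", and that these questions "are left open and seem difficult". Chemetov [5] extended their method to (KS′) and (CRS), and Ben Belgacem and Jabin [2] obtained quantitative compactness.

For vortex densities of one sign the mobility is linear, and bounded solutions in the plane are unique [14]. For the signed model see [1].

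For nonlinear mobilities, Chodron de Courcel [6] proved uniqueness of BV entropy solutions when the force kernel lies in $L^\infty\cap BV$, which excludes (1.1). Chodron de Courcel and Elbar [7] proved weak–strong uniqueness for Coulomb repulsion with mobility $u^m$.

Recent non-uniqueness statements concern other situations: unbounded solutions of local conservation laws [12], the diffusive Keller–Segel system in supercritical spaces [16], and one-dimensional profiles with a one-sided far-field condition [15]. To our knowledge, uniqueness of bounded entropy solutions of (1.1) has remained open for $d\ge2$.

### New results

**Theorem 1.** *Consider (KS) with any $d\ge2$ and any $\Omega$ as above. There is an open set $E\Subset\Omega$ with the following properties.*

1. *The function $1_E$ is a stationary entropy solution, and there is a continuum of other global entropy solutions with datum $1_E$.*
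2. *If $d\ge3$, then $1_E\in BV$. If $d=2$, then $1_E\in W^{s,1}$ for all $s<1$.*
3. *For any $t>0$, no map assigning an entropy solution to each datum is continuous at $1_E$ from $L^1(\Omega)$ to $L^1((0,t)\times\Omega)$.*
4. *Both the stationary solution and a non-stationary one are vanishing viscosity limits with initial data converging to $1_E$ in $L^1$.*

**Theorem 2.** *Let $\Omega$ be the unit ball of $\mathbb R^d$, $d\ge2$. For each of (KS′) and (CRS) there are time-independent $a\in C^\infty(\partial\Omega)$ and $b\in C(\partial\Omega)$, a bounded $u_0$, and $T>0$ for which there is a continuum of entropy solutions on $[0,T)$.*

Parts 3 and 4 of Theorem 1 use the following uniqueness criterion, which allows shocks.

**Theorem 3.** *Let $\tilde u$ be an entropy solution of (KS). Suppose that for a.e. $t$ we have $\tilde u(t)\in BV$ and $|\nabla\tilde u(t)|(\Omega\cap B(x,r))\le\Lambda(t)r^{d-1}$ for all balls, where $\Lambda\in L^1(0,T)$. Then $\tilde u$ is the only entropy solution on $[0,T)$ with its datum.*

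We do not settle uniqueness for smooth data after shocks form, or convergence of the whole viscous family for a fixed datum.

### The mechanism

The boundary of $E$ carries a comb in each of a sequence of balls $S_n$ of radius $2^{-n}$. The teeth have width about $4^{-n}/K$ and follow the streamlines of $v$. Along their sides the entropy condition holds with almost no margin.

A small transversal change of $v$ opens a rarefaction on one side of every tooth. The resulting flux creates a dipole field, which has a transversal component at the next larger comb. For large $K$, each comb amplifies the signal enough to trigger the next. Step $n$ takes time $O(2^{-n})$, so a disturbance can climb up from scale zero.

Cascades from infinitely small scales appear in Depauw's example for linear transport [8]. Here the field is generated by the solution itself. We also use Kruzhkov's doubling of variables [13], the DiPerna–Lions commutator argument [9], and two-scale Young measures [11].

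**Conventions.** We write $x=(x_1,x')$, $s^\pm=\max(\pm s,0)$, $B_r=B(0,r)$ and $\mathbb T=\mathbb R/\mathbb Z$. The fundamental solution of $\Delta$ is $\Phi$. We extend $u(1-u)$ affinely outside $[0,1]$, so that $g$ is always concave and 1-Lipschitz. All solutions below obey a fixed $L^\infty$ bound and are taken weakly continuous in time.

## 2. Preliminaries

Write $h[u]$ and $v[u]$ for the fields generated by $u$. We use standard elliptic estimates. For uniformly bounded $u$, the fields $v[u]$ are uniformly log-Lipschitz and bounded in every $W^{1,q}$, $q<\infty$. Weak convergence of $u$ gives convergence of $h[u]$ in $C^1(\overline\Omega)$. Moreover,
$$|v[u]-v[\tilde u]|(x)\le C\int_\Omega|x-z|^{1-d}|u-\tilde u|(z)\,dz. \tag{2.1}$$

Suppose $-\Delta H+H=\phi-\operatorname{div}\mathbf P$ in the variational sense, with homogeneous boundary condition and $\operatorname{supp}\phi\subset B_r\Subset\Omega$. Then in $B_{r/2}$
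$$\nabla H=-\nabla\Phi*\phi+\nabla\operatorname{div}\Phi*(1_{B_r}\mathbf P)+O_r\big(\|\phi\|_{3d/4}+\|\mathbf P\|_{2d}\big). \tag{2.2}$$
Indeed, $H$ and $H_1=H+\Phi*\phi-\operatorname{div}\Phi*(1_{B_r}\mathbf P)$ are bounded in $B_r$ by the indicated norms, and $\Delta H_1=H$ there. The interior gradient estimate for $H_1$ gives (2.2).

For a solution of (1.1), $u(t)-u(s)=-\operatorname{div}\int_s^tg(u)v$. Hence $\|v(t)-v(s)\|_{2d}\le C|t-s|$, and interpolation with $W^{1,2d}$ gives
$$\|v(t)-v(s)\|_\infty\le C|t-s|^{1/2}. \tag{2.3}$$

**Lemma 2.1.** *Let $u$ be an entropy solution, and let $\kappa$ range over a bounded set.*

*(a) For $0\le\varphi\in C_c^1(\Omega)$,*
$$\int|u(t)-\kappa|\varphi\le\int|u_0-\kappa|\varphi+Ct\|\varphi\|_{W^{1,1}}.$$
*Consequently, if solutions $u^j$ have data $u_0^j\to\bar u$ in $L^1$ and $t_j\to0$, then $\sup_{t\le t_j}\|u^j(t)-\bar u\|_1\to0$.*

*(b) If $u_0\le\kappa$ on $B(x,r+t\|v\|_\infty)\Subset\Omega$, then $u(t)\le\kappa+Ct$ on $B(x,r)$. The analogous lower bound holds.*

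*Proof.* The inequality in (a) is immediate from (1.2). For the consequence, choose finitely many $\varphi_i$ and $\kappa_i$ with $\sum\varphi_i\le1$ such that $\sum\int|\bar u-\kappa_i|\varphi_i+\int(1-\sum\varphi_i)$ is arbitrarily small, and add the inequalities.

For (b), use the convex entropy $\eta(\xi)=e^{s(\xi-\kappa)}$ with flux $q=\int_{-\infty}^\xi\eta'g'$. Then $|q|\le\eta$ and
$$\partial_t\eta+\operatorname{div}(qv)\le(q-\eta'g)\operatorname{div}v\le C(1+s)\eta.$$
Integrate over the backward cone, take $s$-th roots, and let $s\to\infty$. ∎

A *measure-valued solution* is a family of probability measures $\nu_{t,x}(d\xi)$ with uniformly bounded supports such that
$$\begin{aligned}&\iint\Big\langle(\xi-\kappa)^\pm\partial_t\varphi+s_\pm\big[(g(\xi)-g(\kappa))v\cdot\nabla\varphi-\sigma g(\kappa)(h-\xi)\varphi\big]\Big\rangle\\&\qquad+\int_\Omega(u_0-\kappa)^\pm\varphi(0)+M\int_0^T\!\!\int_{\partial\Omega}(b-\kappa)^\pm\varphi\ge0\end{aligned}\tag{2.4}$$
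for all $\kappa$ and $0\le\varphi\in C_c^1([0,T)\times\overline\Omega)$. Brackets denote $\nu$-averages, $h=h[\langle\xi\rangle]$, $s_\pm=\pm1_{\{\pm(\xi-\kappa)>0\}}$, and $M$ is a fixed upper bound for $|v|$. The boundary term is omitted in (KS). Entropy solutions satisfy (2.4). The proofs of (2.3) and Lemma 2.1(a) also apply to measure-valued solutions.

**Lemma 2.2.** *For measure-valued solutions $\nu,\tilde\nu$, put $D=\langle\nu\otimes\tilde\nu,|\xi-\tilde\xi|\rangle$ and $\mathcal Q=\langle\nu\otimes\tilde\nu,Q\rangle$. In $(0,T)\times\Omega$,*
$$\partial_tD+\operatorname{div}(\mathcal Qv)\le CD+C|h-\tilde h|+\mathcal M. \tag{2.5}$$
*This holds with $\mathcal M=0$ if $\tilde\nu=\nu$, and with $\mathcal M=|v-\tilde v||\nabla\tilde u|$ if $\tilde\nu=\delta_{\tilde u}$ and $\tilde u\in L^1_tBV_x$.*

*Proof.* Add the two inequalities (2.4). Double the variables with test function $\varphi(t,x)\omega_\varepsilon(x-z)\omega_{\varepsilon'}(t-s)$, where the $\omega$'s are mollifiers, and let $\varepsilon'\to0$. The terms containing derivatives of $\varphi$ give the left side of (2.5). The zero-order terms contain the factor
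$$g(\tilde\xi)(h(x)-\xi)-g(\xi)(\tilde h(z)-\tilde\xi)=O\big(|\xi-\tilde\xi|+|h(x)-\tilde h(z)|\big).$$
The remaining integrand is
$$\varphi\,\langle\nu_{t,x}\otimes\tilde\nu_{t,z},Q\rangle\,\big[(\tilde v(x)-\tilde v(z))+(v-\tilde v)(x)\big]\cdot\nabla\omega_\varepsilon(x-z).$$
Difference quotients of $\tilde v$ converge in $L^2_{\rm loc}$, and translations are continuous in $L^2_{\rm loc}$. So the first part tends to $-\varphi\mathcal Q\operatorname{div}\tilde v$, which is at most $C\varphi D$. The second part vanishes if $\tilde\nu=\nu$. In the BV case, integrate it by parts in $z$ and use $|\nabla_zQ(\xi,\tilde u)|\le|\nabla\tilde u|$. ∎

*Proof of Theorem 3.* Let $u$ have the same datum, and put $y(t)=\|u(t)-\tilde u(t)\|_1$. Since $v$ is continuous and tangent to $\partial\Omega$, we may integrate (2.5) over $\Omega$. Splitting (2.1) at $|x-z|=r$ gives
$$\int|v-\tilde v|\,d|\nabla\tilde u|\le C\Lambda(t)\big(r+y\log(e+1/r)\big).$$
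With $r=y$ we obtain $y'\le C(1+\Lambda)y\log(e+1/y)$. Since $y(0+)=0$, Osgood's lemma gives $y=0$. ∎

In (KS), call every datum with values in $[0,1]$ *admissible*. In the Dirichlet problems, fix a bounded $\bar u$ and a continuous $b$ satisfying the following condition.

**(B)** Near each boundary point, either $\bar u=b=0$, or we are in (CRS) and, for one choice of sign, $\pm\bar u\ge0$, $\pm b\ge0$ and $\pm v[\bar u]\cdot\mathbf n>0$.

Admissible data are then uniformly bounded, equal to $\bar u$ in a fixed neighbourhood of $\partial\Omega$, and sufficiently close to $\bar u$ in $L^1$.

**Proposition 2.3.** *There is $T>0$, with $T=\infty$ in (KS), such that each admissible datum has an entropy solution on $[0,T)$ obtained by vanishing viscosity. If admissible data converge in $L^1$, then any corresponding uniformly bounded entropy solutions have a subsequence converging in $L^1_{\rm loc}([0,T)\times\overline\Omega)$ to an entropy solution with the limit datum.*

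For (KS) this is in [17, Theorem 2.1 and Remark 4.1]. We give a proof that also yields (1.3).

*Proof.* The equation with viscosity $\varepsilon\Delta u$ is solvable, with $u$ bounded in $L^\infty$ and $\sqrt\varepsilon\nabla u$, $\partial_tv$ bounded in $L^2$ on finite time intervals. See [17, Proposition 3.1] for (KS). See [5, Lemma 1] for the Dirichlet problems, where the data are smoothed and the boundary condition is $\varepsilon\partial_{\mathbf n}u+\|v(t)\|_\infty(u-b)=0$. For bounded $b$, these bounds follow in any dimension from the maximum principle and the energy estimate.

Multiplying by the derivative of an entropy gives (2.4) up to $o(1)$. The fields $h,v$ converge strongly along a subsequence. Hence the Young measure of the viscous solutions satisfies (2.4), first for all but countably many $\kappa$, and then for all $\kappa$ by one-sided limits. The same holds for the Young measure of a sequence of entropy solutions. It remains to prove that a measure-valued solution with admissible datum is a Dirac mass satisfying (1.3).

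Let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$. In the Dirichlet problems, use (2.4) with $\kappa=0$ on backward cones. Since $g(0)=0$, the support of $\nu$ keeps the sign, or the value zero, prescribed by (B) near each boundary point for a uniform time. By (2.1) and (2.3), the sign of $v\cdot\mathbf n$ in (B) also persists.

Near a point of the second type in (B), for $\pm\kappa\ge0$, we thus have $Q(\xi,\kappa)v\cdot\mathbf n\le-c|\xi-\kappa|$. Testing with $\psi(1-\delta/\varepsilon)^+$, for a localized $\psi\ge0$, gives
$$\limsup_{\varepsilon\to0}\frac c\varepsilon\iint_{\delta<\varepsilon}\langle|\xi-\kappa|\rangle\psi\le M\iint_{\partial\Omega}|b-\kappa|\psi .$$
Since $b$ is continuous, a fine partition of unity yields (1.3) with integrand $\langle|\xi-b|\rangle$.

Now test (2.5), for $\tilde\nu=\nu$, with $\min(1,\delta/\varepsilon)$. The boundary error vanishes by this trace property, or by $v\cdot\mathbf n=0$ in (KS). Lemma 2.1(a) gives $\int D(t)\to0$ as $t\to0$. By Gronwall's lemma $D=0$, so $\nu$ is a Dirac mass. ∎

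## 3. A stationary solution with infinitely many combs

Put $(\alpha_-,\alpha_+)=(0,1)$ in (KS) and (KS′), and $(\alpha_-,\alpha_+)=(-1,1)$ in (CRS). Let $\alpha_0$ be the midpoint. Then $g(\alpha_-)=g(\alpha_+)$ and $\gamma:=g(\alpha_0)-g(\alpha_\pm)>0$. Set
$$\lambda_n=2^{-n},\quad x_*=10(e_1+e_2),\quad S=B(x_*,1),\quad S^*=B(x_*,2),\quad S_n=\lambda_nS,\quad\mathcal S=\bigcup_{n\in\mathbb Z}S_n.$$
The balls $\lambda_nS^*$ are disjoint.

Let $\vartheta(x')$ depend only on $x_2$, vanish for $x_2\le0$, equal $10\lambda_n$ for $8\lambda_n\le x_2\le12\lambda_n$, and be affine on the intervening intervals. It is Lipschitz and $\vartheta(2x')=2\vartheta(x')$.

Let $\mathbb T_+=(-\frac14,\frac14)$ and $\mathbb T_-=\mathbb T\setminus\mathbb T_+$. On $S^*\times\mathbb T$ define
$$U_0(x,y)=\alpha_\pm\quad\text{if}\quad\big(x\in S,\ y\in\mathbb T_\pm\big)\ \text{ or }\ \big(x\notin S,\ \pm(x_1-10)>0\big).$$

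**Proposition 3.1.** *In the settings of Theorems 1 and 2, for every $K\ge1$ there are a stationary entropy solution $\bar u$, a set $E$, and orthonormal coordinates centred at an interior point, in which $\bar v=v[\bar u]$ satisfies $\bar v(0)=Ve_1$ with $V>0$. The datum $a$ and the bounds for $\bar u$, $V$ and $1/V$ are independent of $K$. Condition (B) holds in the Dirichlet problems. Furthermore:*

**(P1)** *Near the origin, $|\bar u-\alpha_+|\le C|x|$ in $E$, $|\bar u-\alpha_-|\le C|x|$ outside $E$, and $E\setminus\mathcal S=\{x_1>\vartheta(x')\}\setminus\mathcal S$.*

**(P2)** *There are smooth functions $Y_n$ on $S^*$ such that $\lambda_n\nabla Y_n\to Ke_2$ and $\bar v(\lambda_nx)\cdot\nabla Y_n\to0$ uniformly, and $\bar u(\lambda_nx)-U_0(x,Y_n(x))\to0$ in $L^1(S^*)$.*

The condition $\lambda_n\nabla Y_n\to Ke_2$ implies equidistribution:
$$\psi(Y_n)\overset{*}{\rightharpoonup}\int_{\mathbb T}\psi\qquad\text{for every Riemann integrable }\psi\text{ on }\mathbb T. \tag{3.1}$$
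For $\psi=\Psi'$ with $\Psi$ smooth and periodic, this follows from $\lambda_n\partial_2\Psi(Y_n)\rightharpoonup0$. The general case follows by approximation.

*Proof.* **Step 1: a strictly admissible interface.** We choose a set $E_0$ and a weakly compact convex set $\mathcal C\subset L^2(\Omega)$ such that $v[u]$ points strictly into $E_0$ along $\partial E_0\cap\overline\Omega$, uniformly for $u\in\mathcal C$.

* In (KS), take $E_0=B(x_0,\varrho)$ with $\varrho$ small. By (2.2), $v[1_{E_0}]=-(x-x_0)/d+O(\varrho^{4/3})$ on $\partial E_0$.
* In (KS′), take the concentric ball $E_0$ of radius $1/2$, $b=0$, and $a=\Lambda$ large. Then $h=\Lambda h_1+O(1)$ in $C^1$, where $h_1$ is radial with positive radial derivative.

In these two cases, place the origin on $\partial E_0$. Let $\mathcal C$ consist of all $0\le u\le1$ that equal $1_{E_0}$ outside a small fixed ball about the origin. The required uniformity follows from (2.1).

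* In (CRS), take $E_0=\{x_1>0\}$, $\mathcal C=\{|u|\le10\}$, and $a=\Lambda e^{x_1}$ with $\Lambda$ large. Then $h[u]=\Lambda e^{x_1}+O(1)$ in $C^1$.

**Step 2: combs adapted to a given field.** Fix $u\in\mathcal C$ and write $v=v[u]$. Rotate the coordinates so that $v(0)=Ve_1$. The rotation can be chosen continuously in $v(0)$, since $v(0)$ lies in a fixed open half-space.

In a small ball $B_{r_1}$ we have $E_0=\{x_1>\theta_0(x')\}$, with $\theta_0(0)=0$ and a uniform Lipschitz bound. Put
$$\theta=\theta_0+\zeta(x'/r_2)(\vartheta-\theta_0),$$
where $\zeta$ is a cutoff equal to 1 on the unit ball. The Lipschitz constant of $\theta$ is bounded independently of $r_2$. Choose $r_1$ so small that $v\cdot\nabla(x_1-\theta)\ge c>0$ in $B_{r_1}$, and that $B_{r_1}$ lies in the small ball of Step 1. Then choose $r_2\ll r_1$. Replacing $E_0$ by $\{x_1>\theta\}$ in $B_{r_1}$ gives a set $E_1$ that differs from $E_0$ only in $B_{r_1/2}$.

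Let $\beta_n$ be the mollification of $v_2/v_1$ at scale $\lambda_n^2$, and set
$$z_n(x)=x_2-\int_0^{x_1}\beta_n(s,x')\,ds.$$
For large $n$, the log-Lipschitz bound gives, on $B_{20\lambda_n}$,
$$|v'|+|\beta_n|\le Cn\lambda_n,\qquad|\nabla\beta_n|\le Cn,\qquad|\beta_n-v_2/v_1|\le Cn\lambda_n^2.$$
Since $v\cdot\nabla z_n=v_2-v_1\beta_n-v'\cdot\int_0^{x_1}\nabla'\beta_n\,ds$, we get
$$|\nabla z_n-e_2|\le Cn\lambda_n,\qquad|v\cdot\nabla z_n|\le Cn^2\lambda_n^2. \tag{3.2}$$
On $\lambda_nS^*$, where $\theta=10\lambda_n$, define
$$\begin{aligned}\ell_n&=\Big(\sqrt{(\lambda_n^2-|x'-\lambda_nx_*'|^2)^+}-\lambda_n^{3/2}\Big)^+,\\ F_n&=\tfrac14+\lambda_n^{-1/2}x_1-\operatorname{dist}(K\lambda_n^{-2}z_n,\mathbb Z),\\ \Theta_n&=\max\big\{x_1-\theta-\ell_n,\ \min\{x_1-\theta+\ell_n,\ F_n\}\big\}.\end{aligned}$$
The set $\{\Theta_n>0\}$ agrees with $\{F_n>0\}$ in the lens $\{|x_1-\theta|<\ell_n\}\Subset S_n$, and with $E_1$ outside the closed lens.

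We have $|\nabla\ell_n|\le\lambda_n^{-1/2}$. Hence, for $n\ge n_*(K)$ and uniformly in $u$,
$$v\cdot\nabla(x_1-\theta\pm\ell_n)\ge c-Cn\lambda_n^{1/2}\ge c/2,\qquad v\cdot\nabla F_n\ge c\lambda_n^{-1/2}-CKn^2\ge c/2 .$$

For $n_*\le N\le\infty$, obtain $E^N[u]$ from $E_1$ by replacing it with $\{\Theta_n>0\}$ in $\lambda_nS^*$ for each integer $n_*\le n\le N$. We have shown:

**(T)** Near each of its boundary points, except the origin when $N=\infty$, $E^N[u]$ has the form $\{\Theta>0\}$ with $\Theta$ Lipschitz and $v\cdot\nabla\Theta\ge c>0$ a.e.

At these points the boundary is locally a Lipschitz graph, and $\Theta$ increases strictly along trajectories of $v$. So the boundary is a null set, and every trajectory meets it at most countably often. The defining functions depend continuously on $u$. Thus, if $u_j\rightharpoonup u$ and $N_j\to N$, then $1_{E^{N_j}[u_j]}\to1_{E^N[u]}$ locally uniformly off $\partial E^N[u]$.

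**Step 3: a fixed point.** In (KS) and (KS′), put $\mathcal T^Nu=1_{E^N[u]}$.

In (CRS), return for this step to the original coordinates. Extend $h$ and $v$ by composing them with the nearest-point projection onto $\overline\Omega$. The trajectories of $v$ are unique and are graphs over $x_1$ with slope $O(1/\Lambda)$. Fix $j_0\in C_c^\infty(\{|x'|<1/2\})$ with $0\le j_0\le1$ and $j_0=1$ near 0. Put $\varsigma=2\cdot1_{E^N[u]}-1$ and solve, along trajectories in $|x_1|\le1$,
$$v_1\frac{dJ}{dx_1}=-J(h-\varsigma J),\qquad J|_{x_1=0}=j_0. \tag{3.3}$$
For large $\Lambda$ we have $|h-\varsigma J|\le2v_1$ as long as $|J|\le10$. Therefore $0\le J\le e^2<10$, $J=1+O(|x|)$ near the origin, and $\operatorname{supp}J\subset\{|x'|\le3/4\}$. By Step 2 and continuous dependence for (3.3), $J$ is jointly continuous in $(x,u,N)$. Put $\mathcal T^Nu=\varsigma J$.

In all cases $\mathcal T^N$ maps $\mathcal C$ into itself. The map $(u,N)\mapsto\mathcal T^Nu$ is continuous from the weak topology to the strong $L^2$ topology. The Schauder–Tychonoff theorem gives fixed points $\bar u^N$ for finite $N$. Along a subsequence $\bar u^N\rightharpoonup\bar u$, and joint continuity gives
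$$\bar u^N\to\bar u=\mathcal T^\infty\bar u\quad\text{in }L^1. \tag{3.4}$$

Set $E=E^\infty[\bar u]$ and $Y_n(x)=K\lambda_n^{-2}z_n(\lambda_nx)$. Property (P1) holds by construction. Property (P2) follows from (3.2) and (3.1), because the rescaled lenses exhaust $S$ and $\lambda_n^{-1/2}x_1=O(\lambda_n^{1/2})$ on $S_n$.

In (CRS) put $b=\bar u|_{\partial\Omega}$, which is continuous. In the original coordinates, $\bar v\cdot\mathbf n=\Lambda e^{x_1}x_1+O(1)$ has the sign of $x_1$ on $\partial\Omega\cap\operatorname{supp}J$. This proves (B). In (KS′), (B) is immediate.

**Step 4: every fixed point is an entropy solution.** A fixed point equals $u_+$ in $E^N[u]$ and $u_-$ outside, where $(u_-,u_+)=(0,1)$ or $(-J,J)$. We have $g(u_-)=g(u_+)$. Along trajectories, $\frac d{ds}g(u_\pm)=-g(u_\pm)\operatorname{div}v$, either trivially or by (3.3). The chain rule along trajectories then gives
$$\operatorname{div}(Q(u_\pm,\kappa)v)+\operatorname{sgn}(u_\pm-\kappa)g(\kappa)\operatorname{div}v=0. \tag{3.5}$$
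This holds in distributions because the flow of a Sobolev field with bounded divergence has Jacobian $\exp\int\operatorname{div}v$ [9].

With $\Theta$ as in (T), let $\chi_\varepsilon$ be a smooth nondecreasing approximation of the Heaviside function, composed with $\Theta$. Combine the two identities (3.5) with weights $\chi_\varepsilon$ and $1-\chi_\varepsilon$. Moving the weights inside the divergence produces the right side
$$\big(Q(u_+,\kappa)-Q(u_-,\kappa)\big)\,v\cdot\nabla\chi_\varepsilon .$$
The bracket equals $2(g(u_+)-g(\kappa))\le0$ for $u_-\le\kappa\le u_+$, by concavity, and vanishes otherwise. Since $v\cdot\nabla\chi_\varepsilon\ge0$, letting $\varepsilon\to0$ gives (1.2) away from the origin. The origin is removable, because the fluxes are bounded and a cutoff at radius $r$ has gradient of $L^1$ norm $O(r^{d-1})$. ∎

## 4. A single comb is an amplifier

We first study the system that will arise by blowing up one comb. Its unknowns are:

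* probability measures $\nu_{t,x,y}$ on $[\alpha_-,\alpha_+]$, for $(t,x,y)\in(0,\tau)\times S^*\times\mathbb T$;
* a transversal field $w\in L^\infty(0,\tau;L^2(S^*))$;
* a bounded nondecreasing input $m:[0,\tau]\to[0,\infty)$.

Put
$$\Gamma=\langle g(\xi)\rangle-g(\alpha_\pm)\ge0,\qquad P(t,x)=\int_0^t\!\!\int_{\mathbb T}\Gamma\,dy\,ds,\qquad\mathcal RP=-\partial_1\partial_2(\Phi*P),$$
with $P$ extended by zero. We assume:

**(A1)** For all $\kappa$, $\ \partial_t\langle|\xi-\kappa|\rangle+(V\partial_1+Kw\,\partial_y)\langle Q(\xi,\kappa)\rangle\le0$, with initial value $|U_0-\kappa|$ in the sense of (1.2).

**(A2)** $\Gamma=0$ for $x\notin S$.

**(A3)** On $S$, $\ w=V\mathcal RP+f$ with $C_1^{-1}m(t)\le f(t,x)\le C_1m(t)$. Also $C_1^{-1}\le V\le C_1$.

**Lemma 4.1.** *Given $C_1\ge1$ and $0<\eta<1$, there are $K\ge1$, $\tau\in(0,\eta]$ and $\mu\in(0,\eta\tau]$ such that (A1)–(A3) and $m(\tau/2)\ge\mu$ imply*
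$$\int_SP(\tau,x)\,dx\ge2^{d+2}\mu.$$

*Proof.* Write $A=K\tau^2$. Constants with subscript $A$ may depend on $A$. All other constants are independent of $K$, $\tau$ and $\mu$. Norms are taken over $S$.

**Step 1: upper bounds.** Let $U=\langle\xi\rangle$. Taking $\kappa=\alpha_\pm$ in (A1) gives
$$\partial_tU+V\partial_1\Gamma+Kw\,\partial_y\Gamma=0,\qquad U(0)=U_0 .$$
By (A2), $U=U_0$ outside $S$. Since $U_0$ is an endpoint of $[\alpha_-,\alpha_+]$, we have $\Gamma\le\langle|\xi-U_0|\rangle=|U-U_0|$. Define
$$\rho_\pm=\int_{\mathbb T_\pm}|U-U_0|\,dy=\mp\int_{\mathbb T_\pm}(U-U_0)\,dy,\qquad\Gamma_\pm=\int_{\mathbb T_\pm}\Gamma\,dy,\qquad\rho=\rho_++\rho_-,$$
all extended by zero outside $S$. Testing with smooth approximations of $1_{\mathbb T_\pm}$ of total variation 2 gives, on $\mathbb R^d$,
$$\partial_t\rho_\pm\mp V\partial_1\Gamma_\pm=F_\pm,\qquad|F_\pm|\le CK|w|1_S,\qquad0\le\Gamma_\pm\le\rho_\pm,\qquad\rho_\pm(0)=0.$$
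In particular,
$$\|\rho(t)\|_1\le CK\int_0^t\|w\|_2\,ds. \tag{4.1}$$

For $0\le\psi\in C_c^\infty(\mathbb R^d)$, test the equation for $\rho_-$ on $(0,t)$ with
$$\zeta(s,x)=\int_0^{V(t-s)}\psi(x+re_1)\,dr.$$
Then $\zeta(t)=0$ and
$$\rho_-\partial_s\zeta+V\Gamma_-\partial_1\zeta=V(\Gamma_--\rho_-)\,\psi(x+V(t-s)e_1)-V\Gamma_-\psi\le-V\Gamma_-\psi.$$
Hence $\int_0^t\!\int\Gamma_-\psi\le t\|\psi\|_{L^2(\mathbb R^d)}\int_0^t\|F_-\|_2$. The same argument with $-e_1$ treats $\Gamma_+$. By duality,
$$\|P(t)\|_2\le CK\tau\int_0^t\|w\|_2\,ds .$$
The operator $\mathcal R$ is bounded on $L^2$ and $m$ is nondecreasing. So (A3) and Gronwall's lemma yield
$$\|w(t)\|_2\le Ce^{CA}m(t). \tag{4.2}$$
Put $Z(t)=K\int_0^tm$. By (4.1), (4.2) and boundedness of $\rho$,
$$\|\rho(t)\|_1\le C_AZ(t),\qquad\|\rho(t)\|_2\le C_AZ(t)^{1/2}. \tag{4.3}$$

**Step 2: the comb cannot cancel its input.** In $S$ we have $\Phi*1_S=|x-x_*|^2/(2d)+\text{const}$, so $\mathcal R1_S=0$ there. Since $P$ is supported in $\overline S$,
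$$\int_S\mathcal RP=\int P\,\mathcal R1_S=0 .$$
Thus $\int_Sw\ge c_1m(t)$, where $c_1=|S|/C_1$. By (4.2), there is $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$, depending on $K,\tau$ only through $A$, such that
$$\int\chi w\,dx\ge\tfrac12c_1m(t). \tag{4.4}$$

**Step 3: the entropy condition forces a flux.** Put
$$e=\tfrac12(\alpha_+-\alpha_-)-\langle|\xi-\alpha_0|\rangle,\qquad q=\langle Q(\xi,\alpha_0)\rangle,\qquad\mathcal E(t)=\iint e\chi\,dx\,dy.$$
Concavity of $g$ gives $0\le e\le C\Gamma$. By (A1),
$$\partial_te\ge(V\partial_1+Kw\,\partial_y)q,\qquad e(0)=0. \tag{4.5}$$
On $S\times\mathbb T_\pm$ we have $q_0:=Q(U_0,\alpha_0)=\mp\gamma$ and $|q-q_0|\le|U-U_0|$.

Test (4.5) with $\chi(x)\psi(y)$, where $\psi=\frac12(1+\sin2\pi y)$. Note that $\int q_0\partial_1\chi\,dx=0$ and $-\int q_0\psi'\,dy=2\gamma$. For a.e. $t$, (4.2)–(4.4) give
$$\begin{aligned}\mathcal E(t)&\ge2\gamma K\int_0^t\!\!\int\chi w-C_A\int_0^t\|\rho\|_1-CK\int_0^t\|w\|_2\|\rho\|_2\\&\ge Z(t)\big(\gamma c_1-C_A\tau-C_AZ(t)^{1/2}\big).\end{aligned}$$
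So there is $\varepsilon_A>0$ such that, for $\tau$ small depending on $A$, we have $\mathcal E(t)\ge\frac12\gamma c_1Z(t)$ whenever $Z(t)\le\varepsilon_A$.

Testing (4.5) with $\chi$ alone gives $\mathcal E(t)\ge\mathcal E(s)-C_A\tau$ for a.e. $s<t$. If $Z(t)>\varepsilon_A$, apply this at a time $s$ with $\frac34\varepsilon_A<Z(s)<\varepsilon_A$. We conclude that there is $\tau_A>0$ such that, for $\tau\le\tau_A$,
$$\mathcal E(t)\ge\tfrac14\gamma c_1\min\{Z(t),\varepsilon_A\}\qquad\text{for a.e. }t\in(0,\tau).$$

**Step 4: choice of constants.** If $m(\tau/2)\ge\mu$, then $Z(t)\ge K\tau\mu/4$ for $t\ge3\tau/4$. Therefore
$$\int_SP(\tau)\ge c\int_{3\tau/4}^\tau\mathcal E\,dt\ge c_2\min\{A\mu,\varepsilon_A\tau\},$$
with $c_2\in(0,1]$ independent of $A$. Choose, in this order,
$$A=2^{d+2}/c_2,\qquad\tau=\min(\tau_A,\eta),\qquad K=A/\tau^2,\qquad\mu=\tau\min(\eta,\varepsilon_A/A).\qquad∎$$

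## 5. The cascade

For $x\in\lambda_nS^*$ and $z\in S_l$ with $l\ne n$, the numbers $x_1-z_1$ and $x_2-z_2$ have the same sign. Their moduli, and $|x-z|$, are comparable to $\max(\lambda_l,\lambda_n)$. Also $-\partial_1\partial_2\Phi(x)=c_d\,x_1x_2|x|^{-d-2}$ with $c_d>0$. Hence there are $\varepsilon_0>0$ and $C_1$, independent of $K$, such that
$$C_1^{-1}\le-\max(\lambda_l,\lambda_n)^d\,\nabla\partial_2\Phi(x-z)\cdot\mathbf e\le C_1\qquad\text{whenever }|\mathbf e-Ve_1|\le2\varepsilon_0. \tag{5.1}$$
Enlarge $C_1$ so that it also bounds $V$ and $1/V$.

Take $K,\tau,\mu$ from Lemma 4.1, with a small $\eta$ that is specified in Lemma 5.1 and is independent of $K$. Take $\bar u$ from Proposition 3.1. Fix $r_0=20\lambda_{n_1}$ so small that (P1) holds in $B_{2r_0}\Subset\Omega$ and $|\bar v-Ve_1|\le\varepsilon_0$ there. Then $\mathcal S\cap B_{r_0}=\bigcup_{l\ge n_1}S_l$.

For large $k$, perturb a single comb:
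$$u_0^k=\alpha_0\ \text{ on }S_k,\qquad u_0^k=\bar u\ \text{ elsewhere}.$$
These data are admissible and converge to $\bar u$ in $L^1$. Let $\phi_k=u_0^k-\bar u$. By (P2) and (3.1), $\phi_k(\lambda_k\cdot)\overset*\rightharpoonup0$. Convolution with $\nabla\Phi$ is compact from $L^\infty(S)$ to $C_b(\mathbb R^d)$, so
$$\|\nabla\Phi*\phi_k\|_\infty+\|\phi_k\|_{3d/4}=o(\lambda_k). \tag{5.2}$$

For an entropy solution $u$, put $G=g(u)-g(\bar u)$. Measure the input to the $n$-th comb by
$$I_n(t)=\sum_{l\ge n_1,\ l\ne n}\max(\lambda_l,\lambda_n)^{-d}\int_0^t\!\!\int_{S_l}G^+\,dx\,ds.$$
We say that $u$ satisfies $(H_n)$ if
$$I_n(\tau\lambda_n/2)\ge\mu\lambda_n .$$

**Lemma 5.1.** *If $\eta$ is small enough, then for all large $k$ every solution with datum $u_0^k$ satisfies $(H_{k-1})$.*

*Proof.* By (P1), $G\ge\gamma-|u-\alpha_0|-o(1)$ on $S_k$ as $k\to\infty$. Fix a nonzero $\chi_0\in C_c^1(S)$ with $0\le\chi_0\le1$. Lemma 2.1(a), with $\kappa=\alpha_0$ and $\varphi=\chi_0(\cdot/\lambda_k)$, gives for $t\le\tau\lambda_k$
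$$\int_{S_k}G^+(t)\ge\lambda_k^d\Big(\gamma\int\chi_0-C\tau-o(1)\Big).$$
The constant $C$ is independent of $K$. For small $\eta$ it follows that $I_{k-1}(\tau\lambda_k)\ge\eta\tau\lambda_{k-1}\ge\mu\lambda_{k-1}$. ∎

**Proposition 5.2.** *There is $n_0$ such that, for all $k>n>n_0$ and every solution with datum $u_0^k$, $(H_n)$ implies $(H_{n-1})$.*

*Proof.* Suppose not. Then there is a sequence of solutions $u=u_j$, with $k=k_j>n=n_j\to\infty$, satisfying $(H_n)$ but not $(H_{n-1})$. We pass to subsequences without comment. Put $\lambda=\lambda_n$, and write $\hat F(t,x)=F(\lambda t,\lambda x)$ for $0\le t\le\tau$.

Set $m_j(t)=I_n(\lambda t)/\lambda$. Failure of $(H_{n-1})$ means $I_{n-1}(\tau\lambda)<2\mu\lambda$. Comparing weights gives $I_n(\tau\lambda)\le2^dI_{n-1}(\tau\lambda)+C\lambda$. Therefore
$$m_j(\tau/2)\ge\mu,\qquad m_j(\tau)\le C,\qquad\int_0^\tau\!\!\int_S\hat G^+<2^{d+1}\mu. \tag{5.3}$$
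We shall extract a limit satisfying (A1)–(A3), in contradiction with Lemma 4.1.

**Step 1: first estimates.** Let $\Sigma=\{x_1=\vartheta(x')\}\cup\bigcup_l\partial S_l$. This set is invariant under dilation by 2 and lies in the cone $|x_1|\le2|x'|$. For times at most $\tau\lambda$, (2.1), (2.3) and Lemma 2.1(a) give
$$\|v-\bar v\|_\infty\le C\lambda^{1/2},\qquad\sup_t\|u(t)-\bar u\|_1\to0. \tag{5.4}$$
For the same times and $x\in B_{r_0}$, (P1) and Lemma 2.1(b) give
$$\operatorname{dist}(u,[\alpha_-,\alpha_+])+G^-\le C(|x|+\lambda), \tag{5.5}$$
$$|G|\le C(|x|+\lambda)\qquad\text{if }x\notin\mathcal S\text{ and }\operatorname{dist}(x,\Sigma)>C\lambda. \tag{5.6}$$

**Step 2: the flux is confined to the balls.** Let $U^\infty$, $U^\infty_0$ and $G^\infty$ be local weak-$*$ limits of $\hat u$, $\hat u(0)$ and $\hat G$ on $\mathbb R^d$. By (5.5), $\alpha_-\le U^\infty\le\alpha_+$ and $G^\infty\ge0$. Since $\hat v\to Ve_1$ locally uniformly, $P^\infty=\int_0^tG^\infty$ satisfies
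$$V\partial_1P^\infty=U_0^\infty-U^\infty.$$

The region $\{x_1<\vartheta\}\setminus\overline{\mathcal S}$ is a union of half-lines extending to $x_1=-\infty$. In it $U_0^\infty=\alpha_-$, so $\partial_1P^\infty\le0$. By (5.6), $P^\infty$ vanishes far out on each half-line. As $P^\infty\ge0$, it vanishes throughout the region.

In $\{x_1>\vartheta\}\setminus\overline{\mathcal S}$ we have $\partial_1P^\infty\ge0$, and the same argument applies from $x_1=+\infty$. Since $\hat G^-\to0$ locally uniformly, we conclude that
$$\hat G\,1_{\mathcal S^c}\to0\quad\text{in }L^2((0,\tau)\times B_R)\text{ for every }R. \tag{5.7}$$

**Step 3: identification of the field.** The function $H=h-h[\bar u]$ solves
$$-\Delta H+H=\phi_k-\operatorname{div}\mathbf P,\qquad\mathbf P(t)=\int_0^t\big(g(u)v-g(\bar u)\bar v\big)\,ds.$$
By (5.4), $\|\mathbf P(t)\|_{2d}=o(\lambda)$ for $t\le\tau\lambda$. Define $\mathbf w_j(t,x)=-\lambda^{-1}(\nabla H)(\lambda t,\lambda x)$. By (2.2) and (5.2), on $S^*$,
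$$\mathbf w_j(t,x)=-\lambda^{-1}\big[\nabla\operatorname{div}\Phi*(1_{B_{r_0}}\mathbf P(\lambda t))\big](\lambda x)+o(1). \tag{5.8}$$
In $B_{r_0}$, decompose
$$g(u)v-g(\bar u)\bar v=G^+v\,1_{\mathcal S}+\mathbf X,\qquad\mathbf X=Gv\,1_{\mathcal S^c}-G^-v\,1_{\mathcal S}+g(\bar u)(v-\bar v).$$

We claim that the contribution of $\mathbf X$ to (5.8) tends to zero in $L^2(S^*)$, uniformly in $t$. Fix $R\ge40$. For the part of $\mathbf X$ in $B_{R\lambda}$, this follows from (5.4), (5.5), (5.7) and the $L^2$ boundedness of $\nabla^2\Phi*$.

Outside $B_{R\lambda}$, the kernel is bounded by $C|z|^{-d}$, and (5.4)–(5.6) give
$$|\mathbf X(s,z)|\le C(|z|+\lambda^{1/2})+C\,1_{\{\operatorname{dist}(z,\Sigma)\le C\lambda\}}.$$
In a dyadic shell of radius $\varrho\ge\lambda$, the last set has measure at most $C\lambda\varrho^{d-1}$. Splitting at any fixed $r<r_0$, we find
$$\int_{R\lambda<|z|<r_0}\frac{|\mathbf X(s,z)|}{|z|^d}\,dz\le C\Big(r+\lambda^{1/2}|\log\lambda|+\frac1R\Big)+r^{-d}\|\mathbf X(s)\|_{L^1(B_{r_0})}.$$
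The last norm tends to zero uniformly by (5.4). Let $j\to\infty$, and then $r\to0$ and $R\to\infty$. This proves the claim.

The balls $S_l$ with $l\ne n$ contribute to (5.8) a vector field bounded by $Cm_j(t)$ in $C^1(S^*)$. By (5.1), its second component $f_j$ is nondecreasing in $t$ and satisfies
$$C_1^{-1}m_j\le f_j\le C_1m_j.$$
By (5.3) and the theorems of Helly and Arzelà–Ascoli, $m_j\to m$ and $f_j\to f$ pointwise.

Finally, $S_n$ contributes $-\nabla\operatorname{div}\Phi*\int_0^t\hat G^+\hat v\,1_S$. For each $t$, this time integral converges weakly in $L^2$ to $VP(t)e_1$, where $P=P^\infty1_S$.

Thus $\mathbf w_j(t)$ is uniformly bounded in $L^2(S^*)$, and for every $t$ its second component converges weakly to
$$w=V\mathcal RP+f.$$
Each $\mathbf w_j(t)$ is a gradient with uniformly bounded divergence. Interior elliptic estimates therefore make this convergence locally uniform in $x$, with bounds uniform in $t$. In particular,
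$$\mathbf w_j\cdot e_2\to w\quad\text{strongly in }L^2(0,\tau;L^2_{\rm loc}(S^*)). \tag{5.9}$$

**Step 4: the two-scale limit.** Put $Y=-\sigma Y_n$. Since $U_0$ is even in $y$ and $k>n$, (P2) gives $\hat u(0,x)-U_0(x,Y(x))\to0$ in $L^1(S^*)$. Also $\hat v=\bar v(\lambda\cdot)-\sigma\lambda\mathbf w_j$. So (P2) and (5.9) give
$$\hat v\cdot\nabla Y\to Kw\quad\text{strongly in }L^2(0,\tau;L^2_{\rm loc}(S^*)).$$

By (3.1), the Young measure of the pairs $(Y\bmod1,\hat u)$ has the form $dy\otimes\nu_{t,x,y}$. By (5.5), $\nu$ is supported in $[\alpha_-,\alpha_+]$.

Use $\varphi(t,x,Y(x))$ as a test function in the rescaled inequality (1.2). The term containing $\operatorname{div}\hat v$ is $O(\lambda)$, and the other terms converge to those in (A1). Moreover $G^\infty=\int_{\mathbb T}\Gamma\,dy$ on $S^*$. Hence Step 2 gives (A2), and Step 3 gives (A3).

By (5.3), $m(\tau/2)\ge\mu$ and $\int_SP(\tau)\le2^{d+1}\mu$. This contradicts Lemma 4.1. ∎

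## 6. Proofs of Theorems 1 and 2

**Non-uniqueness.** Let $u^k$ be vanishing viscosity solutions with data $u_0^k$. By Lemma 5.1 and Proposition 5.2, for large $k$ the solution $u^k$ satisfies $(H_n)$ for all $n_0\le n<k$. By Proposition 2.3, a subsequence converges strongly to an entropy solution $u$ with datum $\bar u$.

For fixed $n$, the functional $I_n(\tau\lambda_n/2)$ is continuous under $L^1$ convergence. So $u$ satisfies $(H_n)$ for every $n\ge n_0$. For the stationary solution, $I_n\equiv0$. Thus $u$ differs from $\bar u$ on every time interval $(0,t)$.

For $0\le s<T$ define
$$u_s(t)=\bar u\quad(t\le s),\qquad u_s(t)=u(t-s)\quad(t>s).$$
Each $u_s$ is an entropy solution with the same initial and boundary data. It leaves $\bar u$ exactly at time $s$, so these solutions are pairwise distinct. This proves Theorem 2 and part 1 of Theorem 1.

**Regularity of $E$.** Write $1_E=1_{E_1}+\sum_{n\ge n_*}\psi_n$, where $E_1$ is a Lipschitz set and $\psi_n$ is supported in $S_n$.

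The sides of the teeth lie on $O(K/\lambda_n)$ level sets of the functions $z_n\pm K^{-1}\lambda_n^{3/2}x_1$. By (3.2), each has area $O(\lambda_n^{d-1})$ in $S_n$. The rest of the jump set of $\psi_n$ has area $O(\lambda_n^{d-1})$. Hence
$$\|\psi_n\|_1\le C\lambda_n^d,\qquad\|\psi_n\|_{BV}\le CK\lambda_n^{d-2}.$$
The BV norms are summable for $d\ge3$. For $d=2$, interpolation gives $\|\psi_n\|_{W^{s,1}}\le C\lambda_n^{2-2s}$, which is summable for $s<1$. This proves part 2.

**Failure of selection.** The stationary solutions $\bar u^N$ in (3.4) are indicators of Lipschitz sets. By Theorem 3, each is the only entropy solution with its datum. These data and solutions converge to $1_E$.

The data $u_0^k$ also converge to $1_E$. Given $t>0$, fix $n\ge n_0$ with $\tau\lambda_n<t$. For large $k$, every entropy solution with datum $u_0^k$ satisfies $(H_n)$. It therefore stays a fixed positive distance from the stationary solution $1_E$ in $L^1((0,t)\times\Omega)$. This proves part 3.

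Finally, each $u^k$ is a vanishing viscosity limit by choice, and each $\bar u^N$ is one by Proposition 2.3 and uniqueness. Diagonal sequences converge to $u$ and to $1_E$ respectively. This proves part 4. ∎
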